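\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{A Non-Rigid Semisimple Tensor Category\\ for a Simple Self-Contragredient Vertex Operator Algebra}
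\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $c\in\C$ we construct a finitely generated, simple, self-contragredient vertex operator algebra of CFT type and central charge $c$, together with a semisimple vertex tensor category of its modules which is closed under contragredients but is not rigid. No simple object other than the unit has a dual, even in a larger braided category. Thus simplicity and self-contragredience do not imply rigidity, and the factorial bound in the rigidity theorems of Etingof--Penneys and McRae is sharp for vertex operator algebras. We compute the fusion products by solving the differential equations satisfied by matrix coefficients of intertwining operators.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of Huang, Lepowsky and Zhang \cite{HLZ} produces braided monoidal categories from modules for a vertex operator algebra (VOA) $V$. Most applications also need these categories to be rigid, which the construction does not guarantee. If $V$ is self-contragredient and the category is closed under contragredients, then it is an $r$-category in the sense of Boyarchenko and Drinfeld \cite{ALSW,BD}. Each module $X$ then has an evaluation $X'\boxtimes X\to V$. The rigidity problem asks for a compatible coevaluation.

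Kazhdan and Lusztig \cite{KL} solved this problem for affine Lie algebras at most negative levels, and Huang \cite{H08} solved it for strongly rational VOAs. Etingof and Penneys \cite{EP} found a general mechanism: in a braided category, a non-negligible object $X$ is rigid as soon as
\begin{equation}\label{eq:growth}
\dim\End(X^{\boxtimes n})<n!\qquad\text{for some } n.
\end{equation}
McRae \cite{M26} removed non-negligibility for abelian pivotal braided $r$-categories with simple unit, and showed that $\End(X^{\boxtimes n})$ may be replaced by $\Hom((X')^{\boxtimes n}\boxtimes X^{\boxtimes n},V)$. He deduced the strongest general result that we know of: if $V$ is simple and self-contragredient, then Huang's monoidal category of $C_1$-cofinite modules \cite{H25} is rigid whenever it is closed under contragredients.

Non-rigid examples are known, for instance for the triplet algebra $\mathcal W_{2,3}$ \cite{GRW} and for universal affine $\mathfrak{sl}_2$ at admissible levels \cite{MY}, but there $V$ is not simple. This leaves the general form of the problem.

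\begin{quote}
\emph{Let $V$ be simple, self-contragredient and of CFT type. Is every vertex tensor category of finite length $V$-modules which is closed under contragredients rigid? Is this true at least when the category is semisimple?}
\end{quote}

We answer both questions in the negative. Our algebra $V_c$ is the Takiff double of $\mathcal W_{1+\infty}$, that is, the extension of $\mathcal W_{1+\infty}$ by a commutative copy of itself. A \emph{signed set} is a finite set $S=S^+\sqcup S^-$. To each signed set we attach an induced $V_c$-module $M_S$, with $M_\emptyset=V_c$.

\begin{mainthm}\label{thA}
For every $c\in\C$, $V_c$ is a simple self-contragredient VOA of CFT type and central charge $c$, generated by three vectors. There are pairwise non-isomorphic simple ordinary $V_c$-modules $M(\lambda,\mu)$, indexed by pairs of partitions, such that
\[
M_S\cong\bigoplus_{\lambda\vdash|S^+|,\ \mu\vdash|S^-|}M(\lambda,\mu)\otimes\sigma_\lambda\otimes\sigma_\mu .
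\]
Here $\sigma_\lambda$ is the Specht module, and the isomorphism is equivariant for permutations of $S^+$ and of $S^-$.
\end{mainthm}

Let $\cT_c$ be the category of finite direct sums of the $M(\lambda,\mu)$. A \emph{matching} in $S$ is a possibly empty set $\pi$ of pairwise disjoint pairs $(i,j)\in S^+\times S^-$, and $S\setminus\pi$ is the signed set of unmatched elements.

\begin{mainthm}\label{thB}
For disjoint signed sets $S_1$ and $S_2$, the fusion product of $M_{S_1}$ and $M_{S_2}$ exists in the category of all generalized $V_c$-modules, and
\[
M_{S_1}\boxtimes M_{S_2}=\bigoplus_\pi M_{(S_1\sqcup S_2)\setminus\pi},
\]
where $\pi$ runs over the matchings all of whose pairs join $S_1$ to $S_2$. The category $\cT_c$ is a semisimple vertex tensor category with symmetric braiding. It is closed under contragredients, and $M(\lambda,\mu)'\cong M(\mu,\lambda)$.
\end{mainthm}

\begin{mainthm}\label{thC}
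Let $X\not\cong V_c$ be a simple object of $\cT_c$.
\begin{enumerate}[(1)]
\item $V_c$ is a direct summand of $X\boxtimes X'$, but $X$ is not rigid.
\item No additive braided monoidal functor from $\cT_c$ to a nonzero additive braided monoidal category sends $X$ to a rigid object.
\item If $X=M((1),\emptyset)$, then for all $n$,
\[
\dim\End(X^{\boxtimes n})=\dim\Hom\big((X')^{\boxtimes n}\boxtimes X^{\boxtimes n},V_c\big)=n!.
\]
\end{enumerate}
\end{mainthm}

By (2), the failure cannot be repaired by allowing more modules. By (3), the strict inequality in \eqref{eq:growth} and in McRae's variant cannot be weakened.

Several ingredients come from earlier work. For $\mathcal W_{1+\infty}$, its fermionic realization, and the interpolation argument relating it to $\mathfrak{gl}_\infty$, see \cite{FKRW,KR}. The same doubling applied to the Virasoro algebra gives the algebra $W(2,2)$ of \cite{ZD}. The method of controlling intertwining operators by differential equations on a complement of $C_1(M)$ is due to Huang \cite{H05} and Miyamoto \cite{Mi}; see also \cite{YZ}. Our complements are infinite-dimensional, and our equations are higher spin Ward identities. The principle that such identities force correlation functions to be free is familiar in physics \cite{MZ}. Finally, as an abstract category, $\cT_c$ can be viewed as a limit of Deligne's category $\mathrm{Rep}(GL_t)$ \cite{De} as $t\to\infty$, in which a loop is normalized to $1$ and a zigzag becomes $0$. Diagram categories with vanishing zigzags are a known source of non-rigid categories (compare \cite{EP}), and we claim no novelty for the abstract category. Our contribution is to show that it arises from the fusion of modules for a simple self-contragredient VOA.

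Section \ref{sec2} solves the differential equations, and Section \ref{sec3} fixes conventions. Theorem \ref{thA} is proved in Section \ref{sec4}. Section \ref{sec5} computes the fusion products, and Section \ref{sec6} completes the proofs of Theorems \ref{thB} and \ref{thC}.

\section{A Lemma on Differential Equations}\label{sec2}

Let $\D$ be the algebra of polynomial differential operators in $t$, with basis $t^a\partial^b$, $a,b\in\N$. Let $D\mapsto D^*$ be the anti-automorphism with $t^*=t$ and $\partial^*=-\partial$. Put $D^+=D$ and $D^-=-D^*$. Given a signed set $S$, write $\epsilon(s)=\pm$ for $s\in S^\pm$, take variables $z_s$, $s\in S$, and set
\[
\rho_S(D)=\sum_{s\in S}D^{\epsilon(s)}_{z_s}\qquad(D\in\D),
\]
where the subscript names the variable acted on. For $\Gamma\subset S^+\times S^-$ put
\[
\Delta_\Gamma=\prod_{(i,j)\in\Gamma}(z_i-z_j),\qquad \Delta=\Delta_{S^+\times S^-}.
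\]

\begin{lemma}\label{lem:ward}
Let $n\in\N$, and let $\mathcal O$ be the ring of formal power series at a point of $\C^S$. Suppose that $f\in\mathcal O$ satisfies
\[
\rho_S(t^a\partial^b)f=0\qquad\text{whenever } b-a>n.
\]
Then $\Delta f$ is a polynomial of degree less than $n+|S|$ in each variable.
\end{lemma}

\begin{proof}
Let $u$ be a formal variable. Let $\tau_s\colon\mathcal O\to\mathcal O[[u]]$ substitute $z_s+\epsilon(s)u$ for $z_s$. Put $y_s=z_s$ for $s\in S^+$ and $y_s=z_s-u$ for $s\in S^-$. By Taylor's formula,
\[
\sum_{b\ge0}\frac{u^b}{b!}\,\rho_S(t^a\partial^b)f=\sum_{s\in S}\epsilon(s)\,y_s^a\,\tau_sf .
\]
By hypothesis this is a polynomial in $u$ of degree at most $a+n$.

Fix $s$. The coefficient of $y^a$ in $\prod_{r\ne s}(y-y_r)$ has degree at most $|S|-1-a$ in $u$. Multiply the identity above by this coefficient and sum over $a$. Only the term indexed by $s$ survives, so
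\[
\prod_{r\neq s}(y_s-y_r)\cdot\tau_sf
\]
is a polynomial in $u$ of degree less than $n+|S|$. If $\epsilon(r)=\epsilon(s)$, then $y_s-y_r=z_s-z_r$ is a nonzero element of the domain $\mathcal O$, so this factor may be dropped. If $\epsilon(r)\ne\epsilon(s)$, then $y_s-y_r=\tau_s(z_s-z_r)$. Hence $\tau_s(\Delta f)$ is a polynomial in $u$ of degree less than $n+|S|$. In other words, $\partial_{z_s}^{\,n+|S|}(\Delta f)=0$ for every $s$, which proves the lemma.
\end{proof}

\section{Preliminaries}\label{sec3}

We use the standard language of \cite{FHL,K} and write $Y(a,x)=\sum_n a_{(n)}x^{-n-1}$. The translation operator is $T$. A VOA is of CFT type if it is $\N$-graded with weight zero space $\C\one$.

\subsection{Fusion Products and Vertex Tensor Categories}

A \textbf{generalized $V$-module} is a weak module $M=\bigoplus_{h\in\C}M_{(h)}$, graded by generalized $L(0)$-eigenspaces, such that for each $h$ we have $M_{(h-n)}=0$ for all large integers $n$. Intertwining operators are allowed to be logarithmic.

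A \textbf{fusion product} of $M^1$ and $M^2$ is a generalized module $M^1\boxtimes M^2$ with an intertwining operator $\Y^\boxtimes$ of type $\binom{M^1\boxtimes M^2}{M^1\ M^2}$ such that every intertwining operator of type $\binom{M}{M^1\,M^2}$, for any generalized module $M$, equals $\phi\circ\Y^\boxtimes$ for a unique homomorphism $\phi$. The coefficients of $\Y^\boxtimes$ then span $M^1\boxtimes M^2$.

The braided structure of \cite{HLZ} is characterized as follows.

\begin{definition}\label{def:vtc}
Let $\cT$ be a full category of generalized $V$-modules which contains $V$ and is closed under finite direct sums, subquotients and fusion products. It is a \textbf{vertex tensor category} if products and iterates of its intertwining operators converge in the usual domains, and there are isomorphisms $l,r,\mathcal R,\alpha$ which make $\cT$ braided monoidal and satisfy
\begin{gather}
l\,\Y^\boxtimes(\one,x)m=m,\qquad r\,\Y^\boxtimes(m,x)\one=e^{xL(-1)}m,\label{eq:unit}\\
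\mathcal R\,\Y^\boxtimes(m_1,x)m_2=e^{xL(-1)}\Y^\boxtimes(m_2,e^{\pi \mathrm{i}}x)m_1,\label{eq:braid}\\
\big\langle\theta\circ\alpha,\Y^\boxtimes(m_1,x_1)\Y^\boxtimes(m_2,x_2)m_3\big\rangle
=\big\langle\theta,\Y^\boxtimes(\Y^\boxtimes(m_1,x_1-x_2)m_2,x_2)m_3\big\rangle.\label{eq:assoc}
\end{gather}
In \eqref{eq:assoc}, $\theta$ lies in the graded dual and $x_1>x_2>x_1-x_2>0$.
\end{definition}

Given $i\colon V\to X\boxtimes Y$ and $e\colon Y\boxtimes X\to V$, their \textbf{zigzag} is
\[
Z(i,e)=r\circ(\id\boxtimes e)\circ\alpha^{-1}\circ(i\boxtimes\id)\circ l^{-1}\in\End(X).
\]
If $X$ is rigid, then $Z(i,e)=\id_X$ for some $Y$, $i$ and $e$.

\subsection{Free Fermions}

Let $F$ be the vertex superalgebra generated by odd fields $\psi^\pm$, whose only singular operator products are $\psi^\pm(z)\psi^\mp(w)\sim(z-w)^{-1}$. Define vectors $e_k^\pm$ and $B_{ab}$ by
\begin{align*}
e^\pm(z)&=\sum_{k\ge0}e^\pm_kz^k=\psi^\pm(z)\one,\\
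B(z,w)&=\sum_{a,b\ge0}B_{ab}z^aw^b=\psi^+(z)\psi^-(w)\one-(z-w)^{-1}\one .
\end{align*}
Let $E^\pm$ be the span of the $e^\pm_k$, and let $R$ be the span of the $B_{ab}$. Then $R$ is a free $\C[T]$-module with basis $u^b={:}(T^b\psi^+)\psi^-{:}$, $b\ge0$. The vector $\omega_F=u^1-\frac12Tu^0$ is a conformal vector of central charge $1$. It gives $\psi^\pm$ weight $\frac12$ and $B_{ab}$ weight $a+b+1$, and $u^0$ is primary.

By Wick's theorem, $R\oplus\C\one$ is a Lie conformal algebra, namely that of $\mathcal W_{1+\infty}$. Write
\[
[u_\lambda v]=[u_\lambda v]_0+\Psi_\lambda(u,v)\one,\qquad [u_\lambda v]_0\in R[\lambda].
\]
Then $[\,\cdot\,_\lambda\,\cdot\,]_0$ is a Lie conformal bracket on $R$, and $\Psi$ is a $2$-cocycle.

Let $\fp$ be the Lie algebra of nonnegative modes of $R$. We identify it with $\D$ as a vector space by sending $D=t^a\partial^b$ to $\widehat D=u^b_{(a)}$, which raises weights by $b-a$. The cocycle does not contribute to brackets of nonnegative modes, so $\fp$ acts on $F$. Wick's theorem gives $[\widehat D,\psi^\pm(z)]=D^\pm_z\psi^\pm(z)$, and hence
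\begin{align}
\widehat D\,e^\pm(z)&=D_z^\pm\, e^\pm(z),\label{eq:De}\\
\widehat D\,B(z,w)&=(D^+_z+D^-_w)\big(B(z,w)+(z-w)^{-1}\one\big).\label{eq:DB}
\end{align}
In particular $E^\pm$ are $\fp$-modules, and $(D^+_z+D^-_w)(z-w)^{-1}$ is a polynomial.

\begin{lemma}\label{lem:interp}
Let $N\in\N$.
\begin{enumerate}[(1)]
\item For any linear operators $\xi^\pm$ on $E^\pm$, there is $D\in\D$ with $\widehat De^+_k=\xi^+e^+_k$ and $\widehat De^-_k=\xi^-e^-_k$ for all $k<N$.
\item If $N>a+b+1$, there is $D=D_{abN}\in\D$ with $\widehat De^\pm_k=0$ and $\widehat DB_{kl}=\delta_{ka}\delta_{lb}\one$ for all $k,l<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a polynomial. For $D=p(t\partial)\partial^d$ with $d\ge0$, formula \eqref{eq:De} gives
\[
\widehat De^+_k=\tfrac{(k+d)!}{k!}\,p(k)\,e^+_{k+d},\qquad
\widehat De^-_k=(-1)^{d+1}\tfrac{(k+d)!}{k!}\,p(-k-d-1)\,e^-_{k+d}.
\]
For $D=t^dp(t\partial)$ with $d\ge1$, it gives
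\[
\widehat De^+_k=p(k-d)\,e^+_{k-d},\qquad \widehat De^-_k=-p(-k-1)\,e^-_{k-d},
\]
where vectors with negative index are zero. In both cases the matrix entries involve the values of $p$ at pairwise distinct integers. Finitely many such values can be prescribed freely, which proves (1).

For $D=t^dp(t\partial)$, expanding $(z-w)^{-1}=\sum_{k\ge0}z^{-k-1}w^k$ gives
\[
(D^+_z+D^-_w)(z-w)^{-1}=\sum_{k=0}^{d-1}p(-k-1)\,z^{d-1-k}w^k .
\]
Take $d=a+b+1$, and choose $p$ with $p(-b-1)=1$ which vanishes at all other integers in $[-N,N]$. Then $\widehat D$ kills $e_k^\pm$ for $k<N$, and the last sum is $z^aw^b$. Now (2) follows from \eqref{eq:DB}.
\end{proof}

\section{The Vertex Operator Algebra and Its Modules}\label{sec4}

Fix $c\in\C$. Take two copies $J(R)$ and $A(R)$ of the $\C[T]$-module $R$, and a central element $K$ with $TK=0$. Define
\begin{equation}\label{eq:takiff}
\begin{aligned}
[J(u)_\lambda J(v)]&=J([u_\lambda v]_0)+c\,\Psi_\lambda(u,v)K,\\
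[J(u)_\lambda A(v)]=[A(u)_\lambda J(v)]&=A([u_\lambda v]_0)+\Psi_\lambda(u,v)K,\\
[A(u)_\lambda A(v)]&=0 .
\end{aligned}
\end{equation}
This is a Lie conformal algebra: it is the central extension of $R\otimes\C[\varepsilon]/(\varepsilon^2)$ defined by $\Psi$ and the linear form $1\mapsto c$, $\varepsilon\mapsto1$.

\begin{definition}
$V=V_c$ is the universal enveloping vertex algebra of \eqref{eq:takiff}, modulo the relation $K=\one$.
\end{definition}

The vector $\omega=J(\omega_F)$ is a Virasoro vector of central charge $c$. On the generators, $\omega_{(0)}$ acts as $T$ and $\omega_{(1)}$ acts by the weight in $R$. Hence $V$ is a VOA of CFT type. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, its graded dimension is $\prod_{n\ge1}(1-q^n)^{-2n}$.

Let $\fL=\fL_-\oplus\C K\oplus\fL_+$ be the Lie algebra of modes of \eqref{eq:takiff}, split into negative and nonnegative modes. The subalgebra $\fL_-$ has the basis
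\[
J_{ab}=J(B_{ab})_{(-1)},\qquad A_{ab}=A(B_{ab})_{(-1)}\qquad(a,b\in\N).
\]
For $D=t^a\partial^b$ write $J[D]=J(u^b)_{(a)}$ and $A[D]=A(u^b)_{(a)}$, and extend linearly in $D$. These elements span $\fL_+$. Note that $L(-1)=J[\partial]$ and $L(0)=J[t\partial+\frac12]$.

Extend $A$ to $R\oplus\C\one$ by $A(\one)=\one$. For a generalized $V$-module $M$, define the graded subspace
\[
M^A=\{m\in M\mid A[D]m=0\text{ for all }D\in\D\}.
\]

\begin{lemma}\label{lem:MA}
$M^A$ is stable under all $J[D]$ and all $A_{ab}$. For $v\in R$ and $m\in M^A$,
\[
\big[J[D],A(v)_{(-1)}\big]m=\big[A[D],J(v)_{(-1)}\big]m=A(\widehat Dv)_{(-1)}m .
\]
\end{lemma}

\begin{proof}
The $A[D]$ span an ideal of $\fL_+$ and commute with the $A_{ab}$, which gives the first assertion. Let $\mathfrak a\subset\fL$ be the ideal spanned by $K$ and all modes of $A(R)$. Every $\xi\in\mathfrak a$ acts on $M^A$ as $(\xi\one)_{(-1)}$, as one checks separately for $K$, for negative modes and for nonnegative modes. Both commutators lie in $\mathfrak a$, and by \eqref{eq:takiff} both send $\one$ to $A(\widehat Dv)$.
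\end{proof}

For a signed set $S$, form the ordinary tensor product of $\fp$-modules and its generating series
\[
E_S=\bigotimes_{s\in S}E^{\epsilon(s)},\qquad e_S=\bigotimes_{s\in S}e^{\epsilon(s)}(z_s).
\]
The coefficients of $e_S$ are a basis of $E_S$, and $\widehat De_S=\rho_S(D)e_S$.

Let $E$ be a $\fp$-module direct summand of $E_S$. Let $J[D]$, $A[D]$ and $K$ act on $E$ by $\widehat D$, $0$ and $1$, and set
\[
\Ind E=U(\fL)\otimes_{U(\fL_+\oplus\C K)}E\cong U(\fL_-)\otimes E,\qquad M_S=\Ind E_S .
\]
These $\fL$-modules are graded by $L(0)$-eigenvalues, with weights bounded below and finite-dimensional weight spaces. They are therefore ordinary $V$-modules.

\begin{proposition}\label{prop:ind}
Let $E$ and $\widetilde E$ be direct summands of modules of the form $E_S$.
\begin{enumerate}[(1)]
\item Every nonzero submodule of $\Ind E$ has nonzero intersection with $E$.
\item $\Hom_V(\Ind\widetilde E,\Ind E)=\Hom_\fp(\widetilde E,E)$.
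\end{enumerate}
\end{proposition}

\begin{proof}
Write $M=\Ind E$ and $M^0=\C[A_{ab}:a,b\in\N]\otimes E\subset M^A$. Let $M^k$ be spanned by the vectors obtained from $M^0$ by applying at most $k$ of the $J_{ab}$, and put $M^{-1}=0$. By the PBW theorem, the associated graded space is $\C[J_{ab}:a,b\in\N]\otimes M^0$.

Let $m\in M\setminus E$. Below, $D=D_{abN}$ is given by Lemma \ref{lem:interp}(2), where $N$ is any integer larger than $a+b+1$ and all indices occurring in $m$.

\smallskip\noindent
\textbf{Case 1:} $m\in M^k\setminus M^{k-1}$ with $k\ge1$. Choose a variable $J_{ab}$ occurring in the symbol of $m$. Move $A[D]$ to the right through a product of $J$'s. Each commutator lies in $\mathfrak a$, and moving it further to the right changes the result only by terms with fewer $J$'s. By Lemmas \ref{lem:interp}(2) and \ref{lem:MA}, $[A[D],J_{a'b'}]$ acts on $M^0$ as $\delta_{a'a}\delta_{b'b}$ for $a',b'<N$. Thus $A[D]m\in M^{k-1}$, and its symbol is the derivative of the symbol of $m$ with respect to $J_{ab}$. In particular $A[D]m\ne0$.

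\smallskip\noindent
\textbf{Case 2:} $m\in M^0\setminus E$. Choose a variable $A_{ab}$ occurring in $m$. The same two lemmas give $J[D]m=\partial m/\partial A_{ab}\neq0$.

\smallskip
Repeating these steps takes $m$ to a nonzero vector of $E$, which proves (1). For fixed $a,b$, any vector of $\widetilde E$ is killed by $A[D_{abN}]$ and $J[D_{abN}]$ for large $N$. By the two cases, its image under a homomorphism to $\Ind E$ must lie in $E$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $\mathfrak{gl}(E^\pm)$ be the Lie algebra of matrices with finitely many nonzero entries in the basis $e_k^\pm$. By Lemma \ref{lem:interp}(1), the $E_S$ have the same submodules and homomorphisms over $\fp$ as over $\mathfrak{gl}(E^+)\oplus\mathfrak{gl}(E^-)$. Schur--Weyl duality therefore gives
\[
E_S\cong\bigoplus_{\lambda\vdash|S^+|,\ \mu\vdash|S^-|}E(\lambda,\mu)\otimes\sigma_\lambda\otimes\sigma_\mu,\qquad
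E(\lambda,\mu)=\mathbb S_\lambda E^+\otimes\mathbb S_\mu E^-,
\]
where the $E(\lambda,\mu)$ are simple and pairwise non-isomorphic $\fp$-modules. By Proposition \ref{prop:ind}, the $V$-modules $M(\lambda,\mu)=\Ind E(\lambda,\mu)$ are simple and pairwise non-isomorphic.

In particular $V=M(\emptyset,\emptyset)$ is simple. Its weight one space is spanned by $J(u^0)$ and $A(u^0)$, and $L(1)$ kills both because $u^0$ is primary in $F$. By Li's theorem \cite{L}, $V$ has a nonzero invariant bilinear form. The form is nondegenerate by simplicity, so $V\cong V'$.

Finally, $B(z,w)\equiv\sum_bu^b(z-w)^b/b!$ modulo $TR$. Applying \eqref{eq:DB} with $D=t\partial^2$ gives $u^2_{(1)}u^b\equiv(b+2)u^{b+1}$ modulo $TR$. By induction on the weight, $J(u^0)$, $J(u^2)$ and $A(u^0)$ generate $V$.
\end{proof}

\section{Construction of the Fusion Product}\label{sec5}

\subsection{Covariant Series}

Let $M$ be a generalized $V$-module, $S$ a signed set and $\Gamma\subset S^+\times S^-$.

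\begin{definition}
A \textbf{covariant series} of type $(S,\Gamma)$ in $M$ is an element
\[
G\in\Delta_\Gamma^{-1}M^A[[z_s:s\in S]]
\]
such that $J[D]G=\rho_S(D)G$ for all $D\in\D$.
\end{definition}

Each homogeneous component of $G$ is a vector-valued rational function, and we take residues componentwise. By Frobenius reciprocity, the covariant series of type $(S,\emptyset)$ are exactly the series $g(e_S)$ with $g\in\Hom_V(M_S,M)$.

Define an operator-valued series on $M^A$ by
\[
\Phi(z,w)=\frac1{z-w}+\sum_{a,b\ge0}A_{ab}z^aw^b .
\]
These series commute with one another. Lemma \ref{lem:MA} and \eqref{eq:DB} give
\begin{equation}\label{eq:Phi}
\big[J[D],\Phi(z,w)\big]=(D_z^++D_w^-)\Phi(z,w)\qquad\text{on }M^A .
\end{equation}
For a matching $\pi$ put $\Phi_\pi=\prod_{(i,j)\in\pi}\Phi(z_i,z_j)$. By \eqref{eq:Phi}, multiplication by $\Phi_\pi$ takes covariant series on $S\setminus\pi$ to covariant series on $S$.

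\begin{proposition}\label{prop:wick}
Every covariant series $G$ of type $(S,\Gamma)$ in $M$ has a unique expression
\[
G=\sum_{\pi\subset\Gamma}\Phi_\pi\, g_\pi(e_{S\setminus\pi}),\qquad g_\pi\in\Hom_V(M_{S\setminus\pi},M),
\]
where $\pi$ runs over the matchings contained in $\Gamma$.
\end{proposition}

\begin{proof}
We prove existence by induction on $|\Gamma|$. The case $\Gamma=\emptyset$ was noted above. Choose $(i,j)\in\Gamma$ and write
\[
G=\frac{H}{z_i-z_j}+G_0,
\]
where $H$ is independent of $z_i$ and $G_0$ has no pole along $z_i=z_j$. Along this hyperplane, $\rho_S(\partial^2)G$ equals $-2(\partial_{z_j}H)(z_i-z_j)^{-2}$ plus terms with at most a simple pole. But $\rho_S(\partial^2)G=J[\partial^2]G$ has at most a simple pole. Hence $H$ is also independent of $z_j$.

It follows that $H$ has at most simple poles, and only along the set $\Gamma'$ of pairs in $\Gamma$ disjoint from $\{i,j\}$. Recall that $(D^+_{z_i}+D^-_{z_j})(z_i-z_j)^{-1}$ is a polynomial. Taking the residue of $J[D]G=\rho_S(D)G$ therefore shows that $H$ is covariant of type $(S\setminus\{i,j\},\Gamma')$. Consequently $G-\Phi(z_i,z_j)H$ is covariant of type $(S,\Gamma\setminus\{(i,j)\})$. The induction hypothesis applies to both series, which proves existence.

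For uniqueness, suppose that the sum is zero and that $\pi$ is maximal under inclusion with $g_\pi\ne0$. Taking residues along all pairs of $\pi$ leaves $g_\pi(e_{S\setminus\pi})=0$, a contradiction.
\end{proof}

\subsection{Existence of Intertwining Operators}

For pairwise disjoint signed sets $S_1,\dots,S_k$ with union $S$, let $\Gamma(S_1|\cdots|S_k)$ consist of the pairs in $S^+\times S^-$ whose members lie in different blocks. Define
\[
N(S_1|\cdots|S_k)=\bigoplus_\pi M_{S\setminus\pi},\qquad
G(S_1|\cdots|S_k)=\sum_\pi\Phi_\pi\,e_{S\setminus\pi},
\]
where $\pi$ runs over the matchings in $\Gamma(S_1|\cdots|S_k)$, and the term indexed by $\pi$ lies in the summand indexed by $\pi$.

For the rest of this section $S=S_1\sqcup S_2$ and $\Gamma=\Gamma(S_1|S_2)$. For a covariant series $G$ of type $(S,\Gamma)$, let $\iota G$ be obtained by substituting $x+z_s$ for $z_s$, $s\in S_1$, and expanding in nonnegative powers of all the $z_s$. The map $\iota$ is injective.

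\begin{lemma}\label{lem:gen}
An intertwining operator $\Y$ of type $\binom{M}{M_{S_1}\,M_{S_2}}$ which vanishes on $E_{S_1}\otimes E_{S_2}$ is zero.
\end{lemma}

\begin{proof}
Since $E_{S_1}$ is $\fL_+$-stable, the commutator formula shows that the vectors killed by $\Y(E_{S_1},x)$ form a submodule of $M_{S_2}$. It contains $E_{S_2}$, so $\Y(E_{S_1},x)=0$. By the iterate formula, the vectors $m$ with $\Y(m,x)=0$ form a submodule of $M_{S_1}$. It contains $E_{S_1}$, so $\Y=0$.
\end{proof}

\begin{proposition}\label{prop:exist}
There is an intertwining operator $\Y^\boxtimes$ of type $\binom{N(S_1|S_2)}{M_{S_1}\ M_{S_2}}$ such that
\begin{equation}\label{eq:can}
\Y^\boxtimes(e_{S_1},x)e_{S_2}=\iota\, G(S_1|S_2).
\end{equation}
\end{proposition}

\begin{proof}
Fix a matching $\pi\subset\Gamma$. It suffices to construct the component with values in $M_{S\setminus\pi}$.

Put $n=|S|-|\pi|$ and consider the vertex operator superalgebra $W=V_{c-n}\otimes F^{\otimes n}$. Write $v^{(\nu)}$ for a vector $v$ placed in the $\nu$-th copy of $F$. By \eqref{eq:takiff}, the assignment
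\[
J(v)\mapsto J(v)+\sum_{\nu=1}^nv^{(\nu)},\qquad A(v)\mapsto A(v)
\]
defines a homomorphism from $V_c$ to the even part of $W$, and it preserves conformal vectors. Thus $W$ is an ordinary $V_c$-module, and its vertex operator $Y_W$ is a $V_c$-intertwining operator of type $\binom{W}{W\,W}$.

Assign one copy of $F$ to each pair of $\pi$ and one to each unmatched element. For $s\in S$, let $\psi_s$ be the field $\psi^{\epsilon(s)}$ in the copy assigned to $s$. Order $S$ so that $S_1$ precedes $S_2$. For $Q\subset S$, the ordered product
\[
P_Q=\prod_{s\in Q}\psi_s(z_s)\one
\]
defines, by Wick's theorem, a covariant series in $W$ with poles only along the pairs of $\pi$ lying in $Q$. No pair of $\pi$ lies in $S_1$ or in $S_2$. Hence $P_{S_k}=f_k(e_{S_k})$ for homomorphisms $f_k\colon M_{S_k}\to W$, and
\[
Y_W(f_1(e_{S_1}),x)f_2(e_{S_2})=\iota P_S .
\]

By Proposition \ref{prop:wick}, $P_S=\sum_{\kappa\subset\pi}\Phi_\kappa\, g_\kappa(e_{S\setminus\kappa})$. Taking residues along $\pi$ gives $g_\pi(e_{S\setminus\pi})=\pm P_{S\setminus\pi}$. The fields in $P_{S\setminus\pi}$ belong to different copies of $F$, so its coefficients are linearly independent. Thus $g_\pi$ is injective on $E_{S\setminus\pi}$, and it is injective by Proposition \ref{prop:ind}(1).

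Let $U\subset W$ be the sum of the images of the $g_\kappa$. Lemma \ref{lem:gen}, applied with target $W/U$, shows that $Y_W(f_1(\cdot),x)f_2(\cdot)$ takes values in $U$. For $\kappa\subsetneq\pi$, the modules $M_{S\setminus\kappa}$ and $M_{S\setminus\pi}$ have no common composition factor, by Theorem \ref{thA}. So there is a homomorphism $q\colon U\to M_{S\setminus\pi}$ with $qg_\pi=\id$ and $qg_\kappa=0$ for $\kappa\neq\pi$. The intertwining operator $q\,Y_W(f_1(\cdot),x)f_2(\cdot)$ sends $e_{S_1}\otimes e_{S_2}$ to $\iota(\Phi_\pi e_{S\setminus\pi})$, as required.
\end{proof}

\subsection{The Universal Property}

\begin{theorem}\label{thm:fusion}
The pair $(N(S_1|S_2),\Y^\boxtimes)$ is a fusion product of $M_{S_1}$ and $M_{S_2}$.
\end{theorem}

\begin{proof}
Let $M$ be a generalized module and $\Y$ an intertwining operator of type $\binom{M}{M_{S_1}\,M_{S_2}}$. The commutator formula reads
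\begin{equation}\label{eq:comm}
\big[J[t^a\partial^b],\Y(m,x)\big]=\Y\big(J[(t+x)^a\partial^b]m,x\big),
\end{equation}
and likewise for $A$. In particular, the coefficients of $\Y(e_{S_1},x)e_{S_2}$ lie in $M^A$.

Project $\Y(e_{S_1},x)e_{S_2}$ to $M_{(h)}$, set $x=1$ and $\log x=0$, and replace $z_s$ by $z_s-1$ for $s\in S_1$. The result $G_h$ is a formal power series at the point $o\in\C^S$ whose coordinates are $1$ on $S_1$ and $0$ on $S_2$. By \eqref{eq:comm},
\begin{equation}\label{eq:cov}
\rho_S(t^a\partial^b)\,G_h=J[t^a\partial^b]\,G_{h-b+a}.
\end{equation}

Choose $n\in\N$ with $M_{(h-k)}=0$ for all integers $k>n$. Then Lemma \ref{lem:ward} applies to $\langle\theta,G_h\rangle$ for every linear form $\theta$ on $M_{(h)}$. Its degree bound is independent of $\theta$, so $\Delta G_h$ is a polynomial with coefficients in $M_{(h)}$. If a pair $(i,j)$ lies in a single block, then the hyperplane $z_i=z_j$ passes through $o$, and $\Delta G_h$ vanishes on it because $G_h$ is a power series at $o$. Hence $\Delta_\Gamma G_h$ is already a polynomial.

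By \eqref{eq:cov}, $L(0)G_h=(\sum_sz_s\partial_{z_s}+|S|/2)G_h$. A power of $L(0)-h$ kills the finitely many coefficients of $\Delta_\Gamma G_h$, and the Euler operator is diagonalizable on $\Delta_\Gamma^{-1}\C[z_s:s\in S]$. So $G_h$ is homogeneous of degree $h-|S|/2$. Therefore $G=\sum_hG_h$ is a well-defined element of $\Delta_\Gamma^{-1}M^A[[z_s:s\in S]]$, and it is covariant by \eqref{eq:cov}. Proposition \ref{prop:wick} provides a homomorphism
\[
\phi\colon N(S_1|S_2)\to M\qquad\text{with}\qquad \phi\big(G(S_1|S_2)\big)=G .
\]

Put $\widetilde\Y=\Y-\phi\circ\Y^\boxtimes$. By \eqref{eq:can}, for all $m_k\in E_{S_k}$ and all $\theta$ in the graded dual of $M$, the function $\langle\theta,\widetilde\Y(m_1,x)m_2\rangle$ vanishes at $x=1$. So do all its derivatives, because $E_{S_1}$ is stable under $L(-1)$. This function is a finite combination of the functions $x^\beta(\log x)^k$, which are analytic and linearly independent (see, for example, \cite[Lemma 2.2]{YZ}). Hence $\widetilde\Y$ vanishes on $E_{S_1}\otimes E_{S_2}$, and Lemma \ref{lem:gen} gives $\Y=\phi\circ\Y^\boxtimes$.

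Finally, if $\phi\circ\Y^\boxtimes=0$, then $\phi(G(S_1|S_2))=0$ since $\iota$ is injective. The uniqueness in Proposition \ref{prop:wick} then gives $\phi=0$.
\end{proof}

Every object of $\cT_c$ is a direct summand of a finite direct sum of modules $M_S$. The universal property passes to finite direct sums and to summands. Thus any two objects of $\cT_c$ have a fusion product, and it lies in $\cT_c$.

\section{Associativity and the Failure of Rigidity}\label{sec6}

\subsection{The Tensor Structure}

A matching in $\Gamma(S_1|S_2|S_3)$ amounts to a matching between $S_2$ and $S_3$, followed by a matching between $S_1$ and the remaining elements. One may equally begin with $S_1$ and $S_2$. Theorem \ref{thm:fusion} thus gives identifications
\begin{equation}\label{eq:ident}
M_{S_1}\boxtimes(M_{S_2}\boxtimes M_{S_3})=N(S_1|S_2|S_3)=(M_{S_1}\boxtimes M_{S_2})\boxtimes M_{S_3}.
\end{equation}
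In the same way, every bracketing of a $k$-fold product is identified with $N(S_1|\cdots|S_k)$.

\begin{proposition}\label{prop:assoc}
Let $m_k\in M_{S_k}$ and $\theta\in N(S_1|S_2|S_3)'$. Under \eqref{eq:ident}, the series
\[
\big\langle\theta,\Y^\boxtimes(m_1,x_1)\Y^\boxtimes(m_2,x_2)m_3\big\rangle
\quad\text{and}\quad
\big\langle\theta,\Y^\boxtimes(\Y^\boxtimes(m_1,x_1-x_2)m_2,x_2)m_3\big\rangle
\]
are the expansions of the same element of $\C[x_1^{\pm1},x_2^{\pm1},(x_1-x_2)^{-1}]$ in the domains $|x_1|>|x_2|>0$ and $|x_2|>|x_1-x_2|>0$, respectively.
\end{proposition}

\begin{proof}
Put $x_3=0$. If $m$ and $\widetilde m$ are killed by all $A[D]$, the commutator and iterate formulas give, for any intertwining operator $\Y$,
\begin{align*}
\Y(m,x)\Phi(z,w)\widetilde m&=\Phi(z,w)\,\Y(m,x)\widetilde m,\\
\Y(\Phi(z,w)m,x)\widetilde m&=\Phi(x+z,x+w)\,\Y(m,x)\widetilde m .
\end{align*}
The second identity uses $e^{xT}B(z,w)=B(x+z,x+w)$.

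Now evaluate the product and the iterate on $e_{S_1},e_{S_2},e_{S_3}$. Apply \eqref{eq:can} to the inner operator, move the factors $\Phi$ to the left by these identities, and apply \eqref{eq:can} again. In both cases we obtain $G(S_1|S_2|S_3)$, with $x_k+z_s$ substituted for $z_s$ when $s\in S_k$, expanded in the respective domain. The pairing of $G(S_1|S_2|S_3)$ with $\theta$ is a polynomial divided by $\Delta_{\Gamma(S_1|S_2|S_3)}$. Taking coefficients in the $z_s$ proves the proposition when $m_k\in E_{S_k}$ for all $k$.

For general vectors we use the recursion of \cite{H05}. Let $C(\theta;m_1,m_2,m_3)$ denote either series. For $a\in V$ and $k\in\{1,2,3\}$, the Jacobi identity gives
\begin{align*}
C(\theta;\dots,a_{(-1)}m_k,\dots)={}&\sum_{n\ge0}x_k^n\,C(\theta\circ a_{(-n-1)};m_1,m_2,m_3)\\
&+\sum_{l\ne k}\sum_{n\ge0}(x_k-x_l)^{-n-1}\,C(\theta;\dots,a_{(n)}m_l,\dots).
\end{align*}
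The sums are finite, and the coefficients are expanded in the respective domain. If $a$ has positive weight, the total weight of the three inputs is smaller in each term on the right than on the left. Since $M_{S_k}=E_{S_k}\oplus\fL_-M_{S_k}$, induction on the total weight finishes the proof.
\end{proof}

The same proof shows that products of any number of the operators $\Y^\boxtimes$ converge to rational functions.

\begin{proof}[Proof of Theorem \ref{thB}]
The fusion formula is Theorem \ref{thm:fusion}, and $\cT_c$ is semisimple by Theorem \ref{thA}. Every intertwining operator in $\cT_c$ factors through some $\Y^\boxtimes$, so products and iterates converge.

Consider first the modules $M_S$. By Proposition \ref{prop:assoc}, the identification \eqref{eq:ident} satisfies \eqref{eq:assoc}. By \eqref{eq:can}, the identifications $N(\emptyset|S)=M_S=N(S|\emptyset)$ satisfy \eqref{eq:unit} on generators. Covariance for $D=\partial$ says that $e^{xL(-1)}$ acts on $G(S_1|S_2)=G(S_2|S_1)$ by translating all variables by $x$. Hence the identification $N(S_1|S_2)=N(S_2|S_1)$ satisfies \eqref{eq:braid} on generators. Lemma \ref{lem:gen} extends \eqref{eq:unit} and \eqref{eq:braid} to all vectors.

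These isomorphisms are natural, since they satisfy \eqref{eq:unit}--\eqref{eq:assoc} and the coefficients of $\Y^\boxtimes$ span each fusion product. In the pentagon, triangle and hexagon diagrams, every arrow is the identity on the summand indexed by each matching. So these diagrams commute, and similarly $\mathcal R^2=\id$. By naturality the structure extends to direct sums and summands. Thus $\cT_c$ is a vertex tensor category with symmetric braiding.

Let $\overline S$ be a copy of $S$ with the signs reversed. By Theorem \ref{thA},
\begin{equation}\label{eq:novac}
\Hom_V(V,M_Q)=\Hom_V(M_Q,V)=0\qquad\text{for every signed set }Q\ne\emptyset.
\end{equation}
So $\Hom_V(M_S\boxtimes M_{\overline S},V)$ has a basis indexed by the perfect matchings between $S$ and $\overline S$. By \eqref{eq:can}, the sign-preserving permutations of $S$ and of $\overline S$ act by permuting these matchings. This space is therefore the regular bimodule of $\mathfrak S_{|S^+|}\times\mathfrak S_{|S^-|}$. Since Specht modules are self-dual,
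\[
\Hom_V\big(M(\lambda,\mu)\boxtimes M(\mu,\lambda),V\big)\neq0 .
\]
As $V\cong V'$, the symmetries of intertwining operators \cite{FHL} give a nonzero homomorphism $M(\mu,\lambda)\to M(\lambda,\mu)'$. Both modules are simple, so it is an isomorphism.
\end{proof}

\subsection{Vanishing of the Zigzag}

\begin{proposition}\label{prop:zigzag}
Let $X\not\cong V$ be a simple object of $\cT_c$, and let $Y$ be any object. Then $Z(i,e)=0$ for all $i\colon V\to X\boxtimes Y$ and $e\colon Y\boxtimes X\to V$.
\end{proposition}

\begin{proof}
The module $X$ is a summand of some $M_S$ with $S\ne\emptyset$, and $Y$ is a summand of a finite direct sum of modules $M_Q$. By naturality and additivity, it suffices to prove the assertion for $X=M_S$ and $Y=M_Q$. If $Q=\emptyset$, then $i=0$ by \eqref{eq:novac}. So assume $Q\ne\emptyset$.

Let $S_1$ and $S_3$ be two copies of $S$. The zigzag passes through $N(S_1|Q|S_3)$, on which $\alpha$ is the identity. By \eqref{eq:novac}, $i$ and $e$ involve only the summands indexed by perfect matchings. Hence the image of $i\boxtimes\id$ lies in the summands in which all of $Q$ is matched with $S_1$. On the other hand, $\id\boxtimes e$ vanishes outside the summands in which all of $Q$ is matched with $S_3$. Since $Q\neq\emptyset$, no matching has both properties, and $Z(i,e)=0$.
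\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
(1) We saw that there is a nonzero map $e\colon X'\boxtimes X\to V$. Since $\cT_c$ is semisimple and $V$ is simple, there is $i\colon V\to X\boxtimes X'$ with
\begin{equation}\label{eq:loop}
e\circ\mathcal R\circ i=\id_V .
\end{equation}
So $V$ is a summand of $X\boxtimes X'$. By Proposition \ref{prop:zigzag}, $X$ is not rigid.

(2) Suppose that the image of $X$ under such a functor has a dual $X^\vee$, with structure maps $\mathrm{ev}$ and $\mathrm{coev}$. We use the same letters for objects and morphisms and for their images. By duality there are $f\colon X^\vee\to X'$ and $g\colon X'\to X^\vee$ with
\[
i=(\id\otimes f)\circ\mathrm{coev},\qquad e=\mathrm{ev}\circ(g\otimes\id).
\]
Then $gf$ is the transpose of $Z(i,e)$, so $gf=0$. Naturality of the braiding gives
\[
e\circ\mathcal R\circ i=\mathrm{ev}\circ\mathcal R\circ(\id\otimes gf)\circ\mathrm{coev}=0 .
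\]
By \eqref{eq:loop}, the unit object of the target is zero. Hence the target is the zero category, a contradiction.

(3) Here $X=M_S$ for a single positive element. The only matching in a set of positive elements is the empty one, so $X^{\boxtimes n}=M_Q$ with $|Q^+|=n$ and $Q^-=\emptyset$. By Theorem \ref{thA}, $\End(M_Q)\cong\C[\mathfrak S_n]$. Similarly $(X')^{\boxtimes n}=M_{\overline Q}$, and $\Hom(M_{\overline Q}\boxtimes M_Q,V)$ has a basis indexed by the $n!$ perfect matchings between $\overline Q$ and $Q$.
\end{proof}

\begin{remark}
We have $C_1(M_S)=\fL_-M_S$, so $M_S/C_1(M_S)\cong E_S$. No simple object of $\cT_c$ other than $V_c$ is $C_1$-cofinite, so there is no conflict with \cite{M26}. The algebra $V_c$ is finitely generated but not strongly finitely generated. We do not know whether a strongly finitely generated example exists.
\end{remark}

\begin{thebibliography}{FKRW}

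\bibitem[ALSW]{ALSW} R. Allen, S. Lentner, C. Schweigert and S. Wood, Duality structures for module categories of vertex operator algebras and the Feigin Fuchs boson, arXiv:2107.05718.

\bibitem[BD]{BD} M. Boyarchenko and V. Drinfeld, A duality formalism in the spirit of Grothendieck and Verdier, \emph{Quantum Topol.} 4 (2013), 447--489.

\bibitem[De]{De} P. Deligne, La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel, in \emph{Algebraic Groups and Homogeneous Spaces}, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[EP]{EP} P. Etingof and D. Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, arXiv:2412.17681.

\bibitem[FKRW]{FKRW} E. Frenkel, V. Kac, A. Radul and W. Wang, $\mathcal W_{1+\infty}$ and $\mathcal W(\mathfrak{gl}_N)$ with central charge $N$, \emph{Comm. Math. Phys.} 170 (1995), 337--357.

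\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} 104 (1993).

\bibitem[GRW]{GRW} M. Gaberdiel, I. Runkel and S. Wood, Fusion rules and boundary conditions in the $c=0$ triplet model, \emph{J. Phys. A} 42 (2009), 325403.

\bibitem[H05]{H05} Y.-Z. Huang, Differential equations and intertwining operators, \emph{Commun. Contemp. Math.} 7 (2005), 375--400.

\bibitem[H08]{H08} Y.-Z. Huang, Rigidity and modularity of vertex tensor categories, \emph{Commun. Contemp. Math.} 10 (2008), 871--911.

\bibitem[H25]{H25} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, arXiv:2509.20737.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory for generalized modules for a conformal vertex algebra, Parts I--VIII, arXiv:1012.4193 and sequels.

\bibitem[K]{K} V. Kac, \emph{Vertex Algebras for Beginners}, second edition, Amer. Math. Soc., 1998.

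\bibitem[KR]{KR} V. Kac and A. Radul, Quasifinite highest weight modules over the Lie algebra of differential operators on the circle, \emph{Comm. Math. Phys.} 157 (1993), 429--457.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras IV, \emph{J. Amer. Math. Soc.} 7 (1994), 383--453.

\bibitem[L]{L} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, \emph{J. Pure Appl. Algebra} 96 (1994), 279--297.

\bibitem[MZ]{MZ} J. Maldacena and A. Zhiboedov, Constraining conformal field theories with a higher spin symmetry, \emph{J. Phys. A} 46 (2013), 214011.

\bibitem[M26]{M26} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[MY]{MY} R. McRae and J. Yang, The non-semisimple Kazhdan--Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels, arXiv:2312.01088.

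\bibitem[Mi]{Mi} M. Miyamoto, $C_1$-cofiniteness and fusion products for vertex operator algebras, in \emph{Conformal Field Theories and Tensor Categories}, Springer, 2014, 271--279.

\bibitem[YZ]{YZ} C. Yang and Y. Zhu, Cofiniteness for twisted fusion products in vertex operator algebra theory, arXiv preprint, November 2025.

\bibitem[ZD]{ZD} W. Zhang and C. Dong, $W$-algebra $W(2,2)$ and the vertex operator algebra $L(\frac12,0)\otimes L(\frac12,0)$, \emph{Comm. Math. Phys.} 285 (2009), 991--1004.

\end{thebibliography}

\end{document}
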